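# The least absolutely continuous spectrum of self-adjoint extensions and the Weyl–von Neumann problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a densely defined closed symmetric operator with equal deficiency indices. We determine the absolutely continuous parts of all self-adjoint extensions of $A$, exit spaces allowed. They are exactly the operators whose multiplicity function dominates a function $\nu_A$, which counts the trace class scattering channels of $A$ and can be computed from its characteristic function. If the sum of the two deficiency subspaces is not closed, extensions in the original space suffice. We also prove that $ac$-minimal extensions always exist and are generic, a Weyl–von Neumann–Kuroda theorem for extensions, and a converse of Pearson's theorem on wave operators. The results are applied to Sturm–Liouville operators with operator potentials and to the Laplacian in unbounded domains.

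**Contents.** 1. Introduction. 2. Preliminaries. 3. Absolutely continuous parts of extensions. 4. Channels and the characteristic function. 5. Sturm–Liouville operators with operator potentials. A. Appendix.

## 1 Introduction

Let $A$ be a densely defined closed symmetric operator in a separable Hilbert space $\mathfrak H$ whose deficiency subspaces $\mathfrak N_{\pm i}=\ker(A^*\mp i)$ have the same dimension. By an *extension* of $A$ we mean a self-adjoint operator $\tilde A\supset A$ in a separable Hilbert space $\tilde{\mathfrak H}\supseteq\mathfrak H$. It is *canonical* if $\tilde{\mathfrak H}=\mathfrak H$. Its absolutely continuous part ($ac$-part) is determined up to unitary equivalence by a multiplicity function $N_{\tilde A}:\mathbb R\to\{0,1,\dots,\infty\}$. We ask which functions $N_{\tilde A}$ occur, and in particular how much $ac$-spectrum can be removed by the choice of an extension.

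For finite deficiency indices all canonical extensions have the same $ac$-part, by the Kato–Rosenblum theorem. For simple $A$ its multiplicity is the rank of the defect of the characteristic function, cf. [LT]. For infinite indices, much is known about creating spectrum inside gaps [Br, ABMN], and the operators having an extension with compact resolvent are characterized in [W].

The question of removing $ac$-spectrum was raised by Malamud and Neidhardt [MN1] as the *Weyl–von Neumann problem for extensions*: can a given extension be made pure point by passing to another one, with resolvent difference in $\mathfrak S_p$, $p>1$? They showed that in general it cannot. They called a canonical extension $A_0$ *$ac$-minimal* if $N_{A_0}\le N_{\tilde A}$ for every canonical $\tilde A$. In [MN2] they found $ac$-minimal extensions for direct sums of operators with finite indices and for $-d^2/dt^2+T$ on the half-line. In both cases the Weyl function is block-diagonal. For a general $A$ we know of no earlier criterion for the existence of a singular extension, nor of a proof that $ac$-minimal extensions exist.

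Our answer uses the following notions.

**Definition 1.1.** Let $A_0$ be an extension in $\tilde{\mathfrak H}$, and let $P^\perp$ be the orthogonal projection onto $\tilde{\mathfrak H}\ominus\operatorname{ran}(A-i)$. Let $1<p\le\infty$ and $1/p+1/p'=1$.

(i) A *$p$-channel* of $A_0$ is a pair $\{R,J\}$, with $R$ self-adjoint in some space $\mathfrak L$ and $J:\mathfrak L\to\tilde{\mathfrak H}$ bounded, such that
$$(A_0-i)^{-1}J-J(R-i)^{-1}\in\mathfrak S_1,\qquad P^\perp J\in\mathfrak S_{p'}.$$

(ii) $\mathfrak H^p_\pm(A_0)$ is the closed span, over all $p$-channels, of the ranges of the wave operators
$$W_\pm(A_0,R;J)=\operatorname*{s-lim}_{t\to\pm\infty}e^{itA_0}Je^{-itR}P_{ac}(R).$$
The multiplicity function of the part of $A_0$ in this reducing subspace is denoted by $\nu^p_\pm(A_0)$.

(iii) $A_0$ is *absorbing* if for every $\lambda\in\mathbb R$ there is a weakly null sequence of unit vectors $e_k\in\operatorname{ran}P^\perp$ with $(A_0-i)^{-1}e_k-(\lambda-i)^{-1}e_k\to0$.

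The wave operators exist by Pearson's theorem. For $p=\infty$ we drop the index. In this case one may assume $P^\perp J=0$, and the functions $\nu_\pm$ depend on $A$ alone (Lemma 3.1). For example, bounded operators $R=R^*$ and $J_0$ with $\operatorname{ran}J_0\subset\operatorname{dom}A$ and $AJ_0-J_0R\in\mathfrak S_1$ give the channel $\{R,(A-i)J_0\}$. Thus a channel is a motion which, up to trace class errors, does not feel the boundary. We put
$$\nu_A=\max\{\nu_+,\nu_-\}.$$

**Theorem 1.2.** *Let $A$ be as above.*

*(i) An absolutely continuous operator $R$ is unitarily equivalent to the $ac$-part of an extension of $A$ if and only if $N_R\ge\nu_A$. In particular, $A$ has a purely singular extension if and only if $\nu_A=0$.*

*(ii) Statement (i) holds for canonical extensions if*
$$\mathfrak N_i+\mathfrak N_{-i}\ \text{ is not closed in }\mathfrak H.\tag{1.1}$$

*(iii) The $ac$-minimal extensions always form a dense $G_\delta$ subset of the canonical extensions, in the strong resolvent topology. Under (1.1) their multiplicity function is $\nu_A$.*

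Theorem 4.1 computes $\nu_\pm$ from the characteristic function. The next result is the Weyl–von Neumann–Kuroda theorem for extensions. Let $\operatorname{Ext}_p(A_0)$ be the set of extensions $\tilde A$ acting in the same space as $A_0$ for which $(\tilde A-i)^{-1}-(A_0-i)^{-1}\in\mathfrak S_p$. We equip it with the $\mathfrak S_p$-distance of the resolvents.

**Theorem 1.3.** *Let $A_0$ be an absorbing extension and $1<p\le\infty$. Then*
$$N_{\tilde A}\ge\max\{\nu^p_+(A_0),\nu^p_-(A_0)\}\qquad\text{for all }\tilde A\in\operatorname{Ext}_p(A_0),$$
*and equality holds on a dense $G_\delta$ subset. In particular, an arbitrarily small compact change of the resolvent reduces the multiplicity to $\nu_A$.*

Let $R_\infty$ be a diagonal self-adjoint operator in $\ell^2$ whose eigenvalues are dense in $\mathbb R$. Then $A_0\oplus R_\infty$ is absorbing for every extension $A_0$, and it has the same subspaces $\mathfrak H_\pm^p$. Our third result is a converse of Pearson's theorem.

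**Theorem 1.4.** *Let $A_0$ be a canonical extension, $f\in\mathfrak H^{ac}(A_0)$ and $1<p\le\infty$. The limit $\lim_{t\to\pm\infty}e^{it\tilde A}e^{-itA_0}f$ exists for all $\tilde A\in\operatorname{Ext}_p(A_0\oplus R_\infty)$ if and only if $f\in\mathfrak H^p_\pm(A_0)$. It exists for all extensions $\tilde A$ if and only if $f\in\mathfrak H_\pm(A_0)$.*

So trace class scattering is the only mechanism which protects $ac$-spectrum against all extensions. Two limitations should be stated. We do not know whether (1.1) can be omitted in Theorem 1.2(ii). Also, our results concern $ac$-parts only, and we do not improve "singular" to "pure point".

Condition (1.1) holds for $-d^2/dt^2+T+Q(t)$ with unbounded $T\ge0$ and bounded $Q$. It also holds for Schrödinger operators with bounded potentials in any non-dense open subset of $\mathbb R^d$, $d\ge2$. As an application we show that the Laplacian in a convex domain has a purely singular realization if and only if the domain contains no open cone.

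The proof has two steps. A Hahn–Banach argument shows that, apart from the channels, the identity can be cut off by an operator which almost intertwines $A$ with a model of small multiplicity. A unitary dilation of this operator then produces an actual extension. The first step is modelled on Voiculescu's duality criterion for quasicentral approximate units [V1, V2]. The use of Baire category follows Simon [Si].

Section 2 collects the tools. Theorems 1.2–1.4 are proved in Section 3. Section 4 gives the formula for $\nu_\pm$, and Section 5 the applications. The Appendix shows that the rank formula for finite indices fails for general isometries.

**Notations.** All Hilbert spaces are separable. $\mathfrak S_p$ is the Schatten–von Neumann ideal with norm $\|\cdot\|_p$, and $\mathfrak S_\infty$ is the ideal of compact operators. Normalized Lebesgue measure on the unit circle $\mathbb T$ is denoted by $m$. Relations between multiplicity functions are understood almost everywhere.

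## 2 Preliminaries

### 2.1 Cayley transforms and trace class perturbations

Put $\mathcal D=\operatorname{ran}(A-i)$. The operator $V=(A+i)(A-i)^{-1}$ maps $\mathcal D=\mathfrak H\ominus\mathfrak N_{-i}$ isometrically onto $\mathfrak H\ominus\mathfrak N_i$. The Cayley transforms $U=I+2i(\tilde A-i)^{-1}$ of the extensions are the unitary operators $U\supset V$ without eigenvalue $1$.

We identify $\lambda\in\mathbb R$ with $\zeta=(\lambda+i)/(\lambda-i)$ and use the same notation for $U$ as for $\tilde A$. Put $\varphi_t(\zeta)=e^{-it\lambda}$ and $\varphi_t(1)=1$, so that $\varphi_t(U)=e^{-it\tilde A}$.

**Remark 2.1.** For any unitary $U\supset V$, the kernel of $U-I$ is orthogonal to $\operatorname{ran}(V-I)=\operatorname{dom}A$, hence to $\mathfrak H$. On this kernel we may replace $U$ by a diagonal unitary without eigenvalue $1$, arbitrarily close to $I$ in trace norm. This changes neither the $ac$-part nor the vectors $\varphi(U)x$, $x\in\mathfrak H$. We may therefore work with all unitary extensions of $V$.

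**Theorem 2.2.** *Let $U$ and $Z$ be unitary operators.*

*(i) (Kato, Rosenblum, Birman–Krein, Pearson; see [P], [Y, Chapter 6].) If $J$ is bounded and $UJ-JZ\in\mathfrak S_1$, then the limits*
$$W_\pm(U,Z;J)=\operatorname*{s-lim}_{n\to\pm\infty}U^{-n}JZ^nP_{ac}(Z)$$
*exist. If $U$ and $Z$ are the Cayley transforms of $\tilde A$ and $R$, these limits equal $W_\pm(\tilde A,R;J)$. If $U-Z\in\mathfrak S_1$, then $N_U=N_Z$.*

*(ii) (Kuroda; see [K, §X.2].) For $p>1$ there are diagonal unitaries arbitrarily close to $Z$ in $\mathfrak S_p$.*

*(iii) (Carey–Pincus [CP].) If $Z$ is singular, it differs from a diagonal unitary by a trace class operator.*

A *reservoir* is a diagonal unitary $\Lambda$ in $\ell^2$ whose eigenvalues form a dense subset of $\mathbb T\setminus\{1\}$. Two dense sequences can be matched so that the sum of the distances is arbitrarily small. Hence (ii) gives, for $p>1$:
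$$Z\oplus\Lambda\text{ is unitarily equivalent to operators arbitrarily close to }\Lambda\text{ in }\mathfrak S_p.\tag{2.1}$$

We shall use the inequality
$$\|X^{1/2}-Y^{1/2}\|_p\le(2\eta)^{-1}\|X-Y\|_p,\qquad X,Y\ge\eta^2,\quad 1\le p\le\infty.\tag{2.2}$$
It follows from $X^{1/2}-Y^{1/2}=\int_0^\infty e^{-sX^{1/2}}(X-Y)e^{-sY^{1/2}}ds$.

**Lemma 2.3.** *Let $1\le p\le\infty$, and let $a,b:\mathfrak L\to\mathfrak K$ be contractions with $a^*a,\,b^*b\ge\eta^2>0$. Suppose that $\varepsilon=\|a-b\|_p+\|a^*a-b^*b\|_1$ is small enough, depending on $\eta$. Then there is a unitary $\Xi$ in $\mathfrak K$ with*
$$\|\Xi-I\|_p\le C_\eta\varepsilon,\qquad\|\Xi a-b\|_1\le C_\eta\|a^*a-b^*b\|_1.$$

**Proof.** Write $a=v|a|$ and $b=w|b|$ with isometries $v,w$. By (2.2), $\|v-w\|_p\le C_\eta\varepsilon$. The operator $X=wv^*+(I-ww^*)(I-vv^*)$ satisfies
$$X-I=(w-v)v^*-w(w-v)^*(I-vv^*).$$
So $X$ is invertible, and $\Xi=X|X|^{-1}$ is unitary with $\|\Xi-I\|_p\le C_\eta\varepsilon$. Since $Xv=w$ and $X^*w=v$, we have $\Xi v=w$. Hence $\Xi a-b=w(|a|-|b|)$, and (2.2) applies. ∎

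### 2.2 The commutant modulo the trace class

For a unitary $U$ in $\mathfrak K$, let $\mathcal E(U)$ be the $*$-algebra of bounded operators $B$ with $[U,B]\in\mathfrak S_1$. The maps $\Gamma_\pm(B)=W_\pm(U,U;B)$ are contractive $*$-homomorphisms of $\mathcal E(U)$ into the commutant of $U$. They vanish on compact operators, and $\Gamma_\pm(I)=P_{ac}(U)$. Compressing $B$ to $\mathfrak K^{ac}$ and using Theorem 2.2(i), we get
$$\lim_{t\to\pm\infty}(B\varphi_t(U)x,\varphi_t(U)x)=(\Gamma_\pm(B)x,x),\qquad x\in\mathfrak K^{ac}.\tag{2.3}$$
We realize $\mathfrak K^{ac}$ as a direct integral over $(\mathbb T,m)$ in which $U$ is multiplication by $\zeta$. The next two lemmas are known in substance, cf. [CP, V2].

**Lemma 2.4.** *If $B\in\mathcal E(U)$ and $\Gamma_+(B)=\Gamma_-(B)=0$, then $\operatorname{tr}[U,B]=0$.*

**Proof.** By compression it suffices to treat singular and absolutely continuous $U$ separately. In the singular case $U=D+K$ with $D$ diagonal and $K\in\mathfrak S_1$. The trace class operator $[D,B]$ has zero diagonal, and $\operatorname{tr}[K,B]=0$.

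In the absolutely continuous case write $[U,B]=\sum_j(\cdot,a_j)b_j$ with $\sum\|a_j\|\|b_j\|<\infty$. Put $c(\zeta)=\sum_j(\cdot,a_j(\zeta))b_j(\zeta)$, so that $\operatorname{tr}[U,B]=\int\operatorname{tr}c\,dm$. For bounded vector functions $x,y$, Parseval's identity gives
$$\int(cx,y)\,dm=\sum_{n\in\mathbb Z}([U,B]U^nx,U^ny).$$
The series telescopes to $(U(\Gamma_-(B)-\Gamma_+(B))x,y)=0$. Hence $c=0$ almost everywhere. ∎

**Lemma 2.5.** *Let $b$ be a bounded self-adjoint operator commuting with $U$. Suppose it acts in a reducing subspace on which $U$ is absolutely continuous of bounded multiplicity. Then there is $B=B^*\in\mathcal E(U)$ with $\Gamma_+(B)=0$ and $\Gamma_-(B)=b$. If $0\le b\le I$, then $0\le B\le I$. The two signs may be interchanged.*

**Proof.** Identify the subspace with a reducing subspace of $L^2(\mathbb T,\mathbb C^k)$, and let $\pi$ be the projection onto it. Let $\Pi$ be the projection onto the closed span of $\zeta^n\mathbb C^k$, $n<0$. The commutator $[\zeta,\Pi]$ has finite rank. Moreover, $\zeta^{-n}\Pi\zeta^n$ tends strongly to $0$ as $n\to+\infty$ and to $I$ as $n\to-\infty$. Take $B=\pi\Pi b\Pi\pi$. To interchange the signs, use $I-\Pi$. ∎

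### 2.3 Spectral densities and the multiplicity function

For $G:\mathbb C^k\to\mathfrak K$, let $w(U,G)$ be the density of the absolutely continuous part of the matrix measure $G^*E_U(\cdot)G$. In the direct integral it is the Gram matrix of the columns of $G$. For a Borel set $F\subset\mathbb T$ put
$$\Phi_F(U,G)=\int_F\min\{1,\lambda_{\min}(w(U,G))\}\,dm.$$
Fix an orthonormal basis of $\mathfrak K$. Then $N_U\le r$ on $F$ if and only if $\Phi_F(U,G)=0$ for all $G$ whose columns are $r+1$ distinct basis vectors.

**Lemma 2.6.** *(i) $\Phi_F(U,G)$ is upper semicontinuous in $U$ for the strong topology.*

*(ii) For every $k$ and $\delta>0$ there is $\varepsilon>0$ with the following property. If $U,U'$ are unitary, $G,G'$ are contractions and $\|U-U'\|_1+\|G-G'\|\le\varepsilon$, then $\|w(U,G)-w(U',G')\|<\delta$ outside a set of measure less than $\delta$.*

**Proof.** (i) Put $\mu=G^*E_UG$. We claim that
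$$\Phi_F(U,G)=\inf_X\Big\{\int_{\mathbb T}\operatorname{tr}(X\,d\mu)+\int_F(1-\operatorname{tr}X)\,dm\Big\},$$
where $X$ runs over the continuous matrix functions with $X\ge0$ and $\operatorname{tr}X\le1$. The inequality "$\le$" holds pointwise. Equality is attained by a Borel function $X$ which vanishes outside $F$ and on a null set carrying the singular part of $\mu$. This function can be approximated in $L^1(m+\operatorname{tr}\mu)$ by continuous ones, which proves the claim. Each expression in braces is continuous in $U$.

(ii) Replacing $G$ by $G'$ changes $w$ by at most $2k\varepsilon$ in $L^1$. To change $U$, recall that $w(U,G)$ is the radial limit of $\operatorname{Re}G^*(I+2z(U-z)^{-1})G$. Let $U'-U=\sum s_j(\cdot,a_j)b_j$ be the Schmidt expansion. For $\|g\|,\|g'\|\le1$,
$$h(z):=\big(((U-z)^{-1}-(U'-z)^{-1})g,g'\big)=\sum_js_j\,((U-z)^{-1}g,a_j)\,((U'-z)^{-1}b_j,g').$$
Thus $|h|\le\|h_1\|\|h_2\|$, where $h_1,h_2$ are Cauchy transforms of $\ell^2$-valued measures of total variation at most $\varepsilon^{1/2}$.

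Smirnov's inequality [CMR] states that the Cauchy transform $\mathcal C\sigma$ of a measure $\sigma$ satisfies $\int\|\mathcal C\sigma(r\zeta)\|^{1/2}dm\le C\|\sigma\|^{1/2}$ for all $r<1$. It extends from scalar to $\ell^2$-valued measures by averaging against a Gaussian sequence. By the Cauchy–Schwarz inequality and Fatou's lemma, the boundary values satisfy $\int|h|^{1/4}dm\le C\varepsilon^{1/4}$. Now apply Chebyshev's inequality. ∎

## 3 Absolutely continuous parts of extensions

Let $U$ be unitary in $\mathfrak K$, let $P$ be the projection onto a subspace $\mathcal D$, and let $1<p\le\infty$. In unitary terms a $p$-channel is a pair $\{Z,J\}$, with $Z$ unitary and $J$ bounded, such that
$$UJ-JZ\in\mathfrak S_1,\qquad P^\perp J\in\mathfrak S_{p'}.$$
We may always restrict $Z$ to its $ac$-subspace, so this agrees with Definition 1.1. Put
$$\mathcal X_p(U)=\{U'\text{ unitary}:\ U'P=UP,\ U'-U\in\mathfrak S_p\}.$$
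This is a complete metric space for the $\mathfrak S_p$-distance.

### 3.1 The lower bound

**Lemma 3.1.** *(i) Suppose that $U'\in\mathcal X_p(U)$, or that $U'-U\in\mathfrak S_1$, or that $p=\infty$ and $U,U'$ are any two unitary extensions of $V$. Then there is a unitary map $f\mapsto f'$ of $\mathfrak H^p_\pm(U)$ onto $\mathfrak H^p_\pm(U')$ intertwining $U$ and $U'$. In particular,*
$$N_{U'}\ge\nu_\pm^p(U')=\nu^p_\pm(U).$$
*If $U,U'$ are Cayley transforms and one of their spaces contains the other, then $\varphi_t(U)f-\varphi_t(U')f'\to0$ as $t\to\pm\infty$.*

*(ii) Adding a singular orthogonal summand to $U$, with $\mathcal D$ unchanged, does not change $\mathfrak H_\pm^p(U)$.*

**Proof.** (i) In the first case $(U'-U)J=(U'-U)P^\perp J\in\mathfrak S_1$ by Hölder's inequality. So in the first two cases $U$ and $U'$ have the same $p$-channels. In the third case replace $J$ by $PJ$. This trace class change does not affect the wave operators, and $UPJ=VPJ=U'PJ$.

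For finitely many channels and absolutely continuous vectors $x_j$ we have
$$\Big\|\sum_jW_\pm(U,Z_j;J_j)x_j\Big\|=\lim_{n\to\pm\infty}\Big\|\sum_jJ_jZ_j^nx_j\Big\|.$$
The right side does not involve $U$. Hence $W_\pm(U,Z;J)x\mapsto W_\pm(U',Z;J)x$ extends to the required map. The orbits of both vectors are asymptotic to $J\varphi_t(Z)x$, which gives the last assertion.

(ii) Compose $J$ with the projection onto the original space. This gives a $p$-channel with the same wave operators, since their ranges are absolutely continuous. ∎

For instance, let $A=\bigoplus S_n$, where each $S_n$ has finite indices, and let $A_0=\bigoplus S_{0n}$ with canonical extensions $S_{0n}$. The projection onto each summand is a channel, so $\mathfrak H_\pm(A_0)=\mathfrak H^{ac}(A_0)$. This recovers the $ac$-minimality of $A_0$ proved in [MN2].

### 3.2 Approximate intertwining operators

The following lemma is the main step.

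**Lemma 3.2.** *Let $L_0\in\mathcal E(U)$ satisfy $0\le L_0\le I$ and*
$$\Gamma_\pm(L_0)f=f\qquad\text{for all }f\in\mathfrak H^p_\pm(U)\text{ and both signs}.\tag{3.1}$$
*Let $G:\mathbb C^k\to\mathfrak K$ be an isometry, $0<\eta<1/2$ and $\varepsilon>0$. Then there is a finite rank operator $K$ such that $L=(1-\eta)(L_0+K)$ satisfies*
$$\|L\|\le1-\eta^2,\qquad\|LG-G\|\le2\eta,\qquad\|[U,L]P\|_1+\|[U,L]\|_p<\varepsilon.$$

**Proof.** Let $\mathcal C$ be the convex set of operators $M$ such that $M-L_0$ has finite rank, $\|M\|<1+\eta$ and $\|MG-G\|<\eta$. It suffices to show that $0$ lies in the closure of
$$\{([U,M]P,\,[U,M]):M\in\mathcal C\}\subset\mathfrak S_1\oplus\mathfrak S_p.$$
Suppose it does not. By the Hahn–Banach theorem there are a bounded $J_1$, an operator $J_2\in\mathfrak S_{p'}$ and $c>0$ such that $J=PJ_1+J_2$ satisfies
$$\operatorname{Re}\operatorname{tr}([U,M]J)\ge c,\qquad M\in\mathcal C.\tag{3.2}$$

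Choose finite rank projections $E_j\uparrow I$ and put
$$M_j=L_0+(I-L_0)^{1/2}E_j(I-L_0)^{1/2}.$$
Then $0\le M_j\le I$ and $M_j\to I$ strongly. For large $j$ we have $M_j+K\in\mathcal C$ for every finite rank $K$ with $\|K\|<\eta/2$. Since $\operatorname{tr}([U,K]J)=-\operatorname{tr}(K[U,J])$, inequality (3.2) shows that $K\mapsto\operatorname{tr}(K[U,J])$ is bounded in the operator norm. Hence $[U,J]\in\mathfrak S_1$.

Also $P^\perp J=P^\perp J_2\in\mathfrak S_{p'}$, so $\{U,J\}$ is a $p$-channel. Therefore $\operatorname{ran}\Gamma_\pm(J)\subset\mathfrak H^p_\pm(U)$, and (3.1) gives $\Gamma_\pm((I-M_j)J)=0$. Now
$$[U,M_j]J=(I-M_j)[U,J]-[U,(I-M_j)J].$$
The first term tends to $0$ in trace norm. The second has trace zero by Lemma 2.4. This contradicts (3.2). ∎

For a contraction $L$ define the isometry
$$\iota:\mathfrak K\to\mathfrak K\oplus\mathfrak K,\qquad\iota x=Lx\oplus(I-L^*L)^{1/2}x.$$
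For the operator $L$ of Lemma 3.2 we have
$$\|\iota G-G\oplus0\|\le(4\eta^2+4\eta)^{1/2}\le3\sqrt\eta.\tag{3.3}$$
Next we turn an approximate intertwining relation into an extension.

**Proposition 3.3.** *For $0<\varrho<1$ there are $C,\varepsilon_0>0$ with the following property. Let $\Lambda$ be a reservoir and $Z$ a unitary in $\mathfrak K$. Let $\|L\|\le\varrho$ and*
$$\|(LU-ZL)P\|_1+\|LU-ZL\|_p<\varepsilon\le\varepsilon_0.$$
*Then there are unitaries $Y$ in $\mathfrak K$, $\hat U$ in $\mathfrak K\oplus\mathfrak K$ and $U''\in\mathcal X_p(U\oplus\Lambda)$ such that*
$$\|U''-U\oplus\Lambda\|_p\le C\varepsilon,\qquad\|\hat U-Z\oplus Y\|_1\le C\varepsilon,\tag{3.4}$$
*and, for all bounded Borel functions $\varphi$,*
$$(\varphi(U'')x,y)=(\varphi(\hat U)\iota x,\iota y),\qquad x,y\in\mathfrak K.\tag{3.5}$$

**Proof.** Put $D=(I-L^*L)^{1/2}$ and $D_*=(I-LL^*)^{1/2}$. Both are bounded below by $(1-\varrho^2)^{1/2}$. The operator
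$$\mathbb J=\begin{pmatrix}L&-D_*\\D&L^*\end{pmatrix}$$
is unitary, and its first column is $\iota$. With $E=LU-ZL$ we have
$$D^2-U^*D^2U=E^*LU+(ZL)^*E.$$
This operator has $\mathfrak S_p$-norm at most $2\varepsilon$, and its compression to $\mathcal D$ has trace norm at most $2\varepsilon$. By (2.2), $\|DU-UD\|_p\le C\varepsilon$. Since $L^*Z-UL^*=UE^*Z$, we get in the same way $\|D_*Z-ZD_*\|_p\le C\varepsilon$. Hence
$$\|\mathbb J(U\oplus Z)-(Z\oplus U)\mathbb J\|_p\le C\varepsilon.\tag{3.6}$$

Apply Lemma 2.3 to $a=UD|_{\mathcal D}$ and $b=DU|_{\mathcal D}$. It gives a unitary $Y=\Xi U$ with
$$\|Y-U\|_p\le C\varepsilon,\qquad\|(YD-DU)P\|_1\le C\varepsilon.$$
So the isometries $(Z\oplus Y)\iota|_{\mathcal D}$ and $\iota U|_{\mathcal D}$ differ by at most $C\varepsilon$ in trace norm. Lemma 2.3, with exponent $1$, yields a unitary $\hat U$ such that $\|\hat U-Z\oplus Y\|_1\le C\varepsilon$ and $\hat U\iota=\iota U$ on $\mathcal D$.

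Put $U_1=\mathbb J^*\hat U\mathbb J$. It agrees with $U\oplus Z$ on $\mathcal D\oplus\{0\}$, and $\|U_1-U\oplus Z\|_p\le C\varepsilon$ by (3.6). By (2.1) there is a unitary $\Upsilon:\ell^2\to\mathfrak K\oplus\ell^2$ with $\|\Upsilon^*(Z\oplus\Lambda)\Upsilon-\Lambda\|_p<\varepsilon$. The operator
$$U''=(I\oplus\Upsilon)^*(U_1\oplus\Lambda)(I\oplus\Upsilon)$$
has the required properties. ∎

It remains to find a model $Z$ of small multiplicity. The outgoing and incoming channels may span different subspaces, so we first rotate one into the other. This is why $\nu_A$ is a maximum and not a sum.

**Lemma 3.4.** *Let $\nu^p_\pm(U)\le r<\infty$ on a Borel set $F$. There is a projection $L_0\in\mathcal E(U)$ satisfying (3.1) and having the following property. For every finite rank $K$ and every $\varepsilon>0$ there is a unitary $Z$ with*
$$N_Z\le r\ \text{ on }F,\qquad\|(Z-U)(L_0+K)\|_1<\varepsilon.$$

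**Proof.** Let $\mathfrak h_\pm(\zeta)$ be the fibres of $\mathfrak H^p_\pm(U)$. For $\zeta\in F$, enlarge the one of smaller dimension inside $\mathfrak h_+(\zeta)+\mathfrak h_-(\zeta)$. We obtain measurable fields $\mathfrak h'_\pm(\zeta)\supset\mathfrak h_\pm(\zeta)$ of equal dimension at most $r$. Choose a bounded measurable field of self-adjoint operators $b(\zeta)$, acting in $\mathfrak h_+(\zeta)+\mathfrak h_-(\zeta)$, with $e^{ib(\zeta)}\mathfrak h'_+(\zeta)=\mathfrak h'_-(\zeta)$. Put $b=0$ outside $F$.

Let $B$ be given by Lemma 2.5, and put $\Theta=e^{iB}\in\mathcal E(U)$. Let $E$ be the projection onto the subspace of $\mathfrak K^{ac}$ whose fibre is $\mathfrak h'_+(\zeta)$ on $F$ and the whole fibre outside $F$. Put $L_0=\Theta E\Theta^*$. Then $\Gamma_+(L_0)=E$ and $\Gamma_-(L_0)=e^{ib}Ee^{-ib}$, so (3.1) holds.

The unitary $U_\Theta=\Theta U\Theta^*$ commutes with $L_0$, and $U=U_\Theta\Xi$ with $\Xi-I\in\mathfrak S_1$. Choose unimodular functions $s_j$, each taking finitely many values, with $s_j(\zeta)\to\zeta$ uniformly. Put
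$$Z_j=\big(U_\Theta L_0+s_j(U_\Theta)(I-L_0)\big)\Xi.$$
By Theorem 2.2(i), the $ac$-part of $Z_j$ is unitarily equivalent to $U|_{\operatorname{ran}E}$. Thus $N_{Z_j}\le r$ on $F$. Finally,
$$(Z_j-U)(L_0+K)=(s_j(U_\Theta)-U_\Theta)\,(I-L_0)\Xi(L_0+K).$$
The first factor tends to $0$ in norm, and $(I-L_0)\Xi(L_0+K)\in\mathfrak S_1$. ∎

### 3.3 Absorbing extensions

Let $U=U_0\oplus\Lambda$ in $\mathfrak K_0\oplus\ell^2$, where $\mathcal D\subset\mathfrak K_0$ and $\Lambda$ is a reservoir. Call $U'\in\mathcal X_p(U)$ *split* if it agrees with $U$ on all but finitely many basis vectors of $\ell^2$. Then, for every large $k$,
$$U'=U_0'\oplus\Lambda',$$
where $U_0'$ acts in $\mathfrak K_0'=\mathfrak K_0\oplus\mathbb C^k$ and $\Lambda'$ is a reservoir.

Split operators are dense in $\mathcal X_p(U)$. Indeed, every element has the form $Ue^{iB}$ with $B=B^*\in\mathfrak S_p$ and $BP=0$, and we may replace $B$ by its compression to $\mathfrak K_0\oplus\mathbb C^k$.

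**Theorem 3.5.** *For $U=U_0\oplus\Lambda$ as above, the operators $U'$ with $N_{U'}=\max\{\nu^p_+(U),\nu^p_-(U)\}$ form a dense $G_\delta$ subset of $\mathcal X_p(U)$.*

**Proof.** Let $F_r$ be the set where both $\nu_\pm^p(U)\le r$. Adjoin an orthonormal basis of $\mathfrak K_0$ to the basis of $\ell^2$. By Lemma 3.1 and Section 2.3, the set in question is the intersection of the countably many sets
$$\mathcal O=\{U':\Phi_{F_r}(U',G)<\delta\}.$$
Here $r\ge0$, the columns of $G$ are $r+1$ distinct basis vectors, and $\delta>0$ is rational. Each $\mathcal O$ is open by Lemma 2.6(i). By Baire's theorem it suffices to show that every split $U'$ lies in its closure.

Write $U'=U_0'\oplus\Lambda'$ with $\operatorname{ran}G\subset\mathfrak K_0'$. By Lemma 3.1, $\nu_\pm^p(U_0')\le r$ on $F_r$. Fix a small $\eta$, and then a small $\varepsilon$. Applied to $U_0'$, Lemma 3.4 provides $L_0$, Lemma 3.2 provides $L$, and Lemma 3.4 then provides $Z$ with $N_Z\le r$ on $F_r$. Since
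$$LU_0'-ZL=-[U_0',L]-(Z-U_0')L,$$
we may arrange the hypotheses of Proposition 3.3 with $\varrho=1-\eta^2$. We obtain $U''\in\mathcal X_p(U)$ with $\|U''-U'\|_p\le C_\eta\varepsilon$.

By (3.5), $\Phi_{F_r}(U'',G)=\Phi_{F_r}(\hat U,\iota G)$. On the other hand,
$$\Phi_{F_r}(Z\oplus Y,G\oplus0)=\Phi_{F_r}(Z,G)=0.$$
By (3.3), (3.4) and Lemma 2.6(ii), whose constants do not depend on the operators, we have $U''\in\mathcal O$ once $\eta$ and $C_\eta\varepsilon$ are small enough. ∎

**Proof of Theorem 1.3.** The inequality is Lemma 3.1. Let $U$ be the Cayley transform of $A_0$, and let $(\zeta_j)$ be dense in $\mathbb T\setminus\{1\}$. Since $A_0$ is absorbing, we can choose inductively an orthonormal sequence $e_j\perp\mathcal D$ with $\sum\|(U-\zeta_j)e_j\|$ as small as we wish. By Lemma 2.3 there is a unitary $\Xi\in I+\mathfrak S_1$ with $\Xi Ue_j=\zeta_je_j$.

Thus $\Xi U$ has the form required in Theorem 3.5. The map $U'\mapsto\Xi U'$ is an isometry of $\mathcal X_p(U)$ onto $\mathcal X_p(\Xi U)$. It preserves $N$ and $\nu^p_\pm$, by Theorem 2.2(i) and Lemma 3.1. Theorem 3.5 and Remark 2.1 complete the proof. ∎

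**Proof of Theorem 1.2(i).** Necessity is Lemma 3.1. Theorem 1.3, applied with $p=\infty$ to $A_0\oplus R_\infty$ for any extension $A_0$, gives an extension with multiplicity function $\nu_A$. Every larger function is obtained by adding an orthogonal summand. ∎

### 3.4 Canonical extensions

**Proof of Theorem 1.2(ii).** We have $\mathfrak N_i\cap\mathfrak N_{-i}=\{0\}$. So (1.1) means that there are unit vectors $x_k\in\mathfrak N_{-i}$ and $x_k'\in\mathfrak N_i$ with $x_k-x_k'\to0$. Both sequences are weakly null, because their weak limit points lie in the intersection. Orthonormalizing sparse subsequences, we obtain orthonormal sequences $e_j\in\mathfrak N_{-i}$ and $e_j'\in\mathfrak N_i$ with $\sum\|e_j-e_j'\|$ small.

Lemma 2.3 gives a unitary $\Xi\in I+\mathfrak S_1$ in $\mathfrak H$ with $\Xi e'_j=e_j$. Both $\mathcal D$ and $\Xi V\mathcal D$ are orthogonal to all $e_j$. Hence their closed span $\mathfrak M$ has infinite codimension in $\mathfrak H$.

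Let $U\supset V$ be unitary in any $\tilde{\mathfrak H}\supseteq\mathfrak H$. Choose a unitary $\Upsilon:\mathfrak H\to\tilde{\mathfrak H}$ which is the identity on $\mathfrak M$. Then
$$\Xi^*\Upsilon^*(\Xi\oplus I)U\Upsilon$$
is a unitary extension of $V$ in $\mathfrak H$. By Theorem 2.2(i) it has the same multiplicity function as $U$. ∎

**Proof of Theorem 1.2(iii).** Let $\mathcal U$ be the set of unitary extensions of $V$ in $\mathfrak H$, with the strong topology. It is homeomorphic to the unitary group of $\mathfrak N_{-i}$, hence completely metrizable.

For $U\in\mathcal U$, the set $\mathcal M(U)=\{U'\in\mathcal U:N_{U'}\le N_U\}$ is a $G_\delta$ by Lemma 2.6(i). It contains all $U'\in\mathcal U$ for which $U'-U$ has finite rank, and these are dense.

Choose a sequence $U_j\in\mathcal U$ such that $\inf_jN_{U_j}$ is the essential infimum of the whole family $\{N_U\}_{U\in\mathcal U}$. Then $\bigcap_j\mathcal M(U_j)$ is a dense $G_\delta$, and it consists precisely of the $ac$-minimal extensions. The last assertion follows from (ii). ∎

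### 3.5 Wave operators

**Proof of Theorem 1.4.** Both "if" statements follow from Lemma 3.1, so it suffices to prove the first "only if". We treat $t\to+\infty$; the other case is symmetric. If the assertion fails, then after subtracting a projection we have a unit vector $f\in\mathfrak H^{ac}(A_0)\ominus\mathfrak H^p_+(A_0)$ for which all the limits exist.

Let $U$ be the Cayley transform of $A_0\oplus R_\infty$. By Remark 2.1, the limit
$$\omega(U')=\lim_{t\to+\infty}\varphi_t(U')^*e^{-itA_0}f$$
exists for every $U'\in\mathcal X_p(U)$. For fixed $t$ the expression is continuous in $U'$, because $\varphi_t$ is continuous away from $1$ and $\mathfrak H\perp\ker(U'-I)$. So $\omega$ is a pointwise limit of a sequence of continuous maps. By Baire's theorem its oscillation is less than $1/2$ on some nonempty open set $\mathcal O$.

Choose a split $U'=U_0'\oplus\Lambda'\in\mathcal O$ without eigenvalue $1$, and put $g=\omega(U')$. The spectral measure of $g$ for $U'$ is that of $f$ for $U$. Hence $g$ is an absolutely continuous unit vector in $\mathfrak K_0'$. By Lemma 3.1, $g\perp\mathfrak H^p_+(U'_0)$.

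Let $b$ be the projection onto the reducing subspace generated by $g$. Lemma 2.5 gives $B\in\mathcal E(U_0')$ with $0\le B\le I$, $\Gamma_+(B)=b$ and $\Gamma_-(B)=0$. Then $L_0=I-B$ satisfies (3.1). Apply Lemma 3.2 to $U_0'$ with $G=g$, and then Proposition 3.3 with $Z=U_0'$. For small $\varepsilon$ we get $U''\in\mathcal O$.

Since $\Gamma_+(L)g=0$, formula (2.3) gives $L\varphi_t(U_0')g\to0$. Let $P_2$ be the projection onto the second summand of $\mathfrak K_0'\oplus\mathfrak K_0'$, and put $x=\iota g$. By (3.5),
$$|(\omega(U''),g)|=\lim_{t\to+\infty}|(\iota\varphi_t(U_0')g,\varphi_t(\hat U)x)|\le\limsup_{t\to+\infty}\|P_2\varphi_t(\hat U)x\|.\tag{3.7}$$

Let $w=w(U_0',g)$, and choose $M$, independently of $\eta$ and $\varepsilon$, with $\int_{\{w\le M\}}w\,dm>0.99$. Put $\hat w=w(\hat U,x)$. By (3.3), (3.4) and Lemma 2.6(ii), we also have $\int_{\{\hat w\le M+1\}}\hat w\,dm>0.99$ when $\eta$ and $C_\eta\varepsilon$ are small. Let $x'$ be the absolutely continuous component of $x$ restricted to the spectral set $\{\hat w\le M+1\}$. Then
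$$\|x-x'\|<0.1,\qquad\sum_{n}|(\hat U^nx',a)|^2\le(M+1)\|a\|^2\quad\text{for all }a.$$
By (3.4), $S=\hat U^*P_2\hat U-P_2$ has trace norm at most $2C_\eta\varepsilon$. Using (2.3) and the Schmidt expansion of $S$, we find
$$\lim_{t\to+\infty}\|P_2\varphi_t(\hat U)x'\|^2=\|P_2x'\|^2+\sum_{n\ge0}(S\hat U^nx',\hat U^nx')\le(0.1+3\sqrt\eta)^2+2(M+1)C_\eta\varepsilon.$$
Hence (3.7) is less than $1/2$ if $\eta$, and then $\varepsilon$, are small. This gives $\|\omega(U'')-\omega(U')\|>1/2$, contrary to the choice of $\mathcal O$. ∎

## 4 Channels and the characteristic function

Assume that $A$ is simple, and extend $V$ by zero on $\mathfrak N_{-i}$. For $|z|<1$ put
$$X(z)=P_{\mathfrak N_i}(I-zV^*)^{-1},\qquad\theta(z)=zX(z)|_{\mathfrak N_{-i}}.$$
Then $\theta$ is the Livšic characteristic function of $A$, that is, the Cayley transform of a suitably normalized Weyl function [DM]. It determines $X$ up to unitary equivalence, because
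$$(1-z\bar w)X(z)X(w)^*=I-\theta(z)\theta(w)^*.$$
Put $\Delta(\zeta)=(I-\theta(\zeta)\theta(\zeta)^*)^{1/2}$ for $\zeta\in\mathbb T$.

Since $P_{\mathfrak N_i}=I-VV^*$, the map $h\mapsto X(\cdot)h$ is a contraction of $\mathfrak H$ into $H^2(\mathfrak N_i)$. So for a Hilbert–Schmidt operator $K:\ell^2\to\mathfrak H$, the function $X(z)K$ has boundary values $X_K(\zeta)\in\mathfrak S_2$ almost everywhere.

**Theorem 4.1.** *For every Hilbert–Schmidt operator $K:\ell^2\to\mathfrak H$,*
$$\nu_+(\zeta)\ge\dim\big(\operatorname{ran}\Delta(\zeta)\cap\operatorname{ran}X_K(\zeta)\big)\quad\text{a.e.},$$
*and for a suitable $K$ equality holds a.e. Moreover, $\nu_-(\lambda)$ is the function $\nu_+$ of the operator $-A$, evaluated at $-\lambda$.*

The ranges are not closed here. For finite indices $X_K(\zeta)$ can be made surjective, and we recover the rank of $\Delta(\zeta)$.

**Proof.** Let $U$ be the minimal unitary dilation of $V$ [SF]. It extends $V|_{\mathcal D}$ and acts in
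$$\mathfrak K=\bigoplus_{n<0}U^n\mathfrak N_i\ \oplus\ \mathfrak H\ \oplus\ \bigoplus_{n>0}U^n\mathfrak N_{-i}.$$
The map $\mathcal Fx=\sum_{n\in\mathbb Z}\zeta^nP_{\mathfrak N_i}U^{-n}x$ is a coisometry onto $L^2(\mathbb T,\mathfrak N_i)$. It satisfies $\mathcal FU=\zeta\mathcal F$, and $\mathcal Fh=Xh$ for $h\in\mathfrak H$.

Put $\mathfrak R=\mathfrak K\ominus\bigoplus_{n\in\mathbb Z}U^n\mathfrak N_{-i}$. Then $\mathcal FP_{\mathfrak R}\mathcal F^*=\Delta^2$, and $\mathcal F$ is injective on $\mathfrak R$ because $A$ is simple. By the polar decomposition we may identify $\mathfrak R$ with the direct integral of the spaces $\overline{\operatorname{ran}}\,\Delta(\zeta)$, in such a way that $\mathcal F\psi=\Delta\psi$. Since $\mathcal D\perp U^n\mathfrak N_{-i}$ for $n\ge0$, we have $\mathfrak H_+(U)\subset\mathfrak R$.

*The upper bound.* Let $Z$ be multiplication by $\zeta$ in $L^2(\mathbb T)$. The space $\mathfrak H_+(U)$ is spanned by countably many vectors $\psi=W_+(U,Z;J)1$, where $\{Z,J\}$ is a channel with $\operatorname{ran}J\subset\mathcal D$. To see this, compose a general channel $\{Z',J'\}$ with the maps $u\mapsto u(Z')x$, where $x$ is absolutely continuous with bounded density.

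Write $JZ-VJ=\sum_j(\cdot,a_j)h_j$ with $\sum\|a_j\|^2+\sum\|h_j\|^2<\infty$. Since $\psi=J1+\sum_{n\ge0}U^{-n-1}(JZ-VJ)\zeta^n$, we get, with convergence in $L^1$,
$$\Delta\psi=XJ1+\sum_jg_j\,Xh_j,\qquad g_j=\sum_{n\ge0}(\zeta^n,a_j)\bar\zeta^{\,n+1}.$$
Here $\sum\|g_j\|_{L^2}^2<\infty$. Thus $\Delta(\zeta)\psi(\zeta)\in\operatorname{ran}X_K(\zeta)$ a.e., where $K$ has the columns $J1,h_1,h_2,\dots$. Combine the operators $K$ belonging to our countably many $\psi$, with small weights, into one Hilbert–Schmidt operator. Since $\Delta(\zeta)$ is injective on the fibre of $\mathfrak R$, this operator satisfies $\nu_+\le\dim(\operatorname{ran}\Delta\cap\operatorname{ran}X_K)$.

*The lower bound.* We may assume $\|K\|\le1$. Put $V_1=V(I-KK^*)$. Then $I-V_1^*V_1\ge KK^*$, so
$$\sum_{k\ge0}\|K^*V_1^kh\|^2\le\|h\|^2.\tag{4.1}$$
The function $X'_K(z)=P_{\mathfrak N_i}(I-zV_1^*)^{-1}K$ belongs to $H^2(\mathfrak S_2)$, since $P_{\mathfrak N_i}\le I-V_1V_1^*$. The resolvent identity gives
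$$X(z)K=X_K'(z)\big(I-K^*K+K^*(I-zU^*)^{-1}K\big).$$
The last factor has boundary values in norm a.e., by the Birman–Entina theorem [BE]. Hence $\operatorname{ran}X_K(\zeta)\subset\operatorname{ran}X'_K(\zeta)$ a.e.

The solutions $(\psi,g)\in\overline{\operatorname{ran}}\,\Delta(\zeta)\oplus\ell^2$ of $\Delta(\zeta)\psi=X'_K(\zeta)g$ form a measurable field of closed subspaces. This field is spanned by countably many bounded sections. So it suffices to prove that $\psi\in\mathfrak H_+(U)$ for every bounded section $(\psi,g)$.

For $u\in L^2(\mathbb T)$ put
$$\Psi u=u(U)\psi,\qquad Yu=\sum_{k\ge0}V_1^{*k}K\int\zeta^kug\,dm,\qquad J=P_{\mathfrak H}\Psi-Y.$$
By (4.1), $\|Yu\|^2\le\sum_{k\ge0}\|\int\zeta^kug\,dm\|^2$. Thus $Y$ is bounded, and $YZ^n\to0$ strongly as $n\to+\infty$.

The operator $Y-V_1^*YZ$ is $u\mapsto K\int ug\,dm$, a product of two Hilbert–Schmidt operators. Also $V-V_1\in\mathfrak S_1$, and $P_{\mathfrak H}\Psi=V^*P_{\mathfrak H}\Psi Z$ because $\operatorname{ran}\Psi\subset\mathfrak R$. Therefore $J-V^*JZ\in\mathfrak S_1$. Furthermore,
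$$P_{\mathfrak N_i}Ju=\int u\,(\Delta\psi-X_K'g)\,dm=0,$$
that is, $VV^*J=J$. These two facts give $P^\perp J\in\mathfrak S_1$ and $UJ-JZ\in\mathfrak S_1$. So $\{Z,J\}$ is a channel, and
$$W_+(U,Z;J)1=\lim_{n\to+\infty}U^{-n}P_{\mathfrak H}U^n\psi=\psi.$$

Finally, the Cayley transform of $-A$ is the inverse of $V|_{\mathcal D}$. The correspondence $\{Z,J\}\mapsto\{Z^{-1},VJ\}$ between the channels of $A$ and of $-A$ reverses time. This proves the last assertion. ∎

## 5 Sturm–Liouville operators with operator potentials

### 5.1 Operators on the semi-axis

**Lemma 5.1.** *Let $A_0$ be a canonical extension. Suppose there are unit vectors $u_k\in\operatorname{dom}A^*$ with $(A_0-i)^{-1}u_k\to0$ and $(A_0-i)^{-1}A^*u_k\to0$. Then (1.1) holds.*

**Proof.** The vectors $u_k^\pm=u_k-(A_0\mp i)^{-1}(A^*\mp i)u_k$ lie in $\mathfrak N_{\pm i}$, and $u_k^\pm-u_k\to0$. So the angle between $\mathfrak N_i$ and $\mathfrak N_{-i}$ is zero. ∎

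Let $T=T^*\ge0$ be unbounded in $\mathcal H$, and let $Q$ be a bounded, strongly measurable function with self-adjoint values. Let $A$ be the minimal operator of
$$-\frac{d^2}{dt^2}+T+Q(t)$$
in $L^2(\mathbb R_+,\mathcal H)$, that is, the closure of this expression on the algebraic tensor product $W^{2,2}_0(\mathbb R_+)\otimes\operatorname{dom}T$. Canonical extensions are called *realizations*, and $A^D$ is the Dirichlet realization. For a bounded real function $q$, let $l$ be the Dirichlet operator $-d^2/dt^2+q$ in $L^2(\mathbb R_+)$.

**Theorem 5.2.** *(i) The $ac$-parts of the realizations are exactly the absolutely continuous operators with multiplicity function at least $\nu_A$. A generic realization has multiplicity function $\nu_A$.*

*(ii) If $Q=qI$, then $\mathfrak H_\pm(A^D)\subset\mathfrak H^{ac}(l)\otimes\mathcal H$. In particular, if $l$ is singular, then a generic realization is purely singular.*

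*(iii) If moreover $q$ is integrable or periodic, then equality holds in (ii). Thus $\nu_A$ is the multiplicity function of $l^{ac}\otimes I+I\otimes T$.*

**Proof.** (i) Choose unit vectors $h_k$ whose spectral supports for $T$ are bounded subsets of $[k,\infty)$. Put $u_k(t)=\sqrt2\,T^{1/4}e^{-t\sqrt T}h_k$. Then $\|u_k\|=1$ and $A^*u_k=Qu_k$. Also $\|\chi_{(\delta,\infty)}u_k\|\to0$ for each $\delta>0$.

Functions in $\operatorname{dom}A^D$ vanish at $0$, so $\|\chi_{(0,\delta)}f\|\le\delta\|f'\|$ for them. Hence $\|(A^D-i)^{-1}\chi_{(0,\delta)}\|\le C\delta$. Lemma 5.1 and Theorem 1.2 apply.

(ii) Let $l_N$ be the Neumann operator and $f\in\mathfrak H_\pm(A^D)$. By Lemma 3.1, applied to the realization $l_N\otimes I+I\otimes T$, the vectors $(e^{isl_N}e^{-isl}\otimes I)f$ converge as $s\to\pm\infty$. So for $h\in\mathcal H$, the spectral measure of $(f(\cdot),h)_{\mathcal H}$ for $l$ is also the spectral measure of some vector for $l_N$. The singular parts of $l$ and $l_N$ are mutually singular by the Aronszajn–Donoghue theorem [D]. Hence this measure is absolutely continuous.

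(iii) Let $\rho$ be the Weyl–Titchmarsh measure of $l$. In both cases its absolutely continuous part is carried by an open set $O$ on which the density $\rho'$ is continuous and positive. Consider the vectors $a\in\mathfrak H^{ac}(l)$ whose spectral transforms satisfy $\hat a\rho'\in C_0^\infty(O)$. They are dense in $\mathfrak H^{ac}(l)$, and for them
$$c(s)=(e^{-isl}a)'(0)=\int e^{-is\lambda}\hat a\rho'\,d\lambda$$
is a Schwartz function. Fix $\chi\in\operatorname{dom}l$ with $\chi'(0)=1$, and let $h\in\operatorname{dom}T$. Then
$$j(s)=(e^{-isl}a-c(s)\chi)\otimes e^{-isT}h\in\operatorname{dom}A,\qquad\|ij'-Aj\|\le C(|c|+|c'|).$$
Thus $e^{is\tilde A}j(s)$ converges as $s\to\pm\infty$ for every extension $\tilde A$. Since $j(s)-e^{-isA^D}(a\otimes h)\to0$, Theorem 1.4 gives $a\otimes h\in\mathfrak H_\pm(A^D)$. ∎

**Remark 5.3.** Take $T=-\Delta_x$ and a potential $q(t)$ for which $l$ is singular. The Dirichlet and Neumann realizations of $-\Delta+q(t)$ in the half-space are purely absolutely continuous, because $T$ is. Nevertheless a generic realization is purely singular. For a non-negative potential $q(x)$ the situation is the opposite: by [MN2], no realization removes any of the Dirichlet spectrum.

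### 5.2 Application

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a nonempty open set which is not dense, and let $q\in L^\infty(\mathbb R^d)$ be real. Let $A$ be the closure of $-\Delta+q$ on $C_0^\infty(\Omega)$.

**Theorem 5.4.** *(i) Condition (1.1) holds. In particular, if $-\Delta+q$ has no $ac$-spectrum in $\mathbb R^d$, then a generic realization in $\Omega$ has none.*

*(ii) Let $q=0$. If $\Omega$ contains an open cone, then $\nu_A=\infty$ on $(0,\infty)$ and $\nu_A=0$ on $(-\infty,0)$.*

*(iii) Let $q=0$. If $\liminf_{r\to\infty}r^{-d}|\Omega\cap B_r|=0$, where $B_r=\{|x|<r\}$, then $\nu_A=0$.*

*(iv) If $\Omega$ is convex, then either (ii) or (iii) applies.*

**Proof.** (i) After a rigid motion we have $\rho=\operatorname{dist}(0,\Omega)>0$ and $(\rho,0,\dots,0)\in\partial\Omega$. The functions
$$|x|^{2-d}\phi(x)^k,\qquad\phi(x)=(x_1+ix_2)/|x|^2,$$
are Kelvin transforms of harmonic polynomials. They are harmonic in $\Omega$, and square integrable there for large $k$. Let $u_k$ be their normalizations, so that $A^*u_k=qu_k$.

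We have $|\phi(x)|\le1/|x|$ and $\operatorname{ess\,sup}_\Omega|\phi|=1/\rho$. Hence, for each $\delta>0$, the mass of $u_k$ outside $\Omega_\delta=\Omega\cap B_{\rho+\delta}$ tends to $0$. Since $|\Omega_\delta|\to0$ as $\delta\to0$, the Sobolev and Hölder inequalities give $\|(A^D-i)^{-1}\chi_{\Omega_\delta}\|\to0$ for the Dirichlet realization. Lemma 5.1 yields (1.1). The operator $-\Delta+q$ in $\mathbb R^d$ is an extension of $A$, so the second claim follows from Theorem 1.2.

(ii) The free Laplacian is an extension of $A$, so $\nu_A=0$ on $(-\infty,0)$. Let the cone have its vertex at $0$, and choose strictly smaller open cones $C''\Subset C'$ inside it. Let $\chi$ be smooth with bounded derivatives, supported in the original cone, and equal to $1$ on $C'\setminus B_1$.

For $\hat f\in C_0^\infty(C'')$ we have $\chi e^{it\Delta}f\in\operatorname{dom}A$. By non-stationary phase, $(1-\chi)e^{it\Delta}f$ and $[\Delta,\chi]e^{it\Delta}f$ are $O(t^{-2})$ in $L^2$ as $t\to+\infty$. So for every extension $\tilde A$ the limit of $e^{it\tilde A}\chi e^{it\Delta}f$ exists. It defines an isometry intertwining multiplication by $|\xi|^2$ in $L^2(C'')$ with $\tilde A$. Hence $N_{\tilde A}=\infty$ on $(0,\infty)$, and Theorem 1.2(i) applies.

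(iii) Let $f\in\mathfrak H_\pm(-\Delta)$ for the free Laplacian. Channels may be taken with values in $L^2(\Omega)$, so $\|\chi_\Omega e^{it\Delta}f\|\to\|f\|$ as $t\to\pm\infty$. The asymptotic formula for the free evolution gives
$$\|\chi_\Omega e^{it\Delta}f\|^2=\int\chi_\Omega(2t\xi)|\hat f(\xi)|^2d\xi+o(1).$$
Choose $r_k\to\infty$ with $|\Omega\cap B_{r_k}|=o(r_k^d)$, and put $|t_k|=r_k/(2M)$. Along this sequence we obtain $\|f\|^2\le\int_{|\xi|>M}|\hat f|^2$. Since $M$ is arbitrary, $f=0$.

(iv) Assume $0\in\Omega$. As $r\to\infty$, the sets $r^{-1}\Omega$ decrease to a convex cone contained in $\Omega$. This cone either has an interior point or has measure zero. ∎

Thus, in a strip, a tube, a layer or a paraboloid, every absolutely continuous operator is the $ac$-part of some realization of the Laplacian, and a generic realization is purely singular.

## A Appendix: the rank of the defect is not enough

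The constructions for unitary operators in Sections 3.1–3.3 and 4 apply to any isometry $V$. We give an isometry with $\Delta\ne0$ and $\nu_\pm=0$. By Theorem 3.5 it has a purely singular unitary extension. So the intersection in Theorem 4.1 cannot be omitted in this generality.

Let $\mathfrak H=\ell^2(\mathbb Z)\oplus\ell^2(\mathbb Z)$, with bases $e_n$ and $e_n'$, and let $\mathcal D$ be the first summand. Put
$$Ve_{n-1}=(1-c_n^2)^{1/2}e_n+c_ne_n',\qquad c_n=(|n|+2)^{-1}.$$
This isometry is simple, since $\mathcal D\cap V\mathcal D=\{0\}$. Because $\sum c_n^2<\infty$, we have $\|P_{\mathfrak R}e_0\|=\lim\|V^ke_0\|>0$. Hence $\Delta\ne0$.

Let $\{Z,J\}$ be a channel with $J:L^2(\mathbb T)\to\mathcal D$, as in Section 4, and let $S$ be the bilateral shift in $\mathcal D$. The two components of $VJ-JZ\in\mathfrak S_1$ give
$$SJ-JZ\in\mathfrak S_1,\qquad\operatorname{diag}(c_{n+1})J\in\mathfrak S_1.$$
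By the first relation, $(J\zeta^n,e_{n+k})\to(W_\pm(S,Z;J)1,e_k)$ as $n\to\pm\infty$. By the second, $\sum_nc_{n+k+1}|(J\zeta^n,e_{n+k})|<\infty$ for each $k$. Since $\sum c_n$ diverges on both half-lines, $W_\pm(S,Z;J)1=0$. Thus $J\zeta^n\to0$ as $n\to\pm\infty$, and $\nu_\pm=0$.
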